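\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{question}{Question}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\widehat{\mu}}
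\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The valuative Nagata conjecture]{The valuative Nagata conjecture\\ and minimal valuations on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the valuative Nagata conjecture of Galindo, Monserrat, Moreno-\'Avila and Moyano-Fern\'andez: a very general divisorial or irrational valuation of the complex projective plane, with any dual graph, is minimal if the inverse of its normalized volume is at least $9$. We also prove the analogous statement, with an explicit threshold, at every point of every smooth polarized surface. As an application, we obtain asymptotically sharp bounds for the least degree of a plane curve with a given singularity, for a large class of unibranch singularities.
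\end{abstract}

\maketitle

\section{Introduction}

Nagata \cite{Nag} conjectured that a plane curve of degree $k$ with multiplicities $m_1,\dots,m_r$ at $r\geq 10$ very general points satisfies $\sum m_i<k\sqrt r$. Boucksom--K\"uronya--Maclean--Szemberg \cite{BKMS} and Dumnicki--Harbourne--K\"uronya--Ro\'e--Szemberg \cite{DHKRS} studied the same problem with the points replaced by a valuation. Let $S$ be a smooth projective surface, $L$ be an ample line bundle on $S$, and $\nu$ be a real valuation centered at a point $p\in S$. Put
$$
\hmu_L(\nu):=\sup\left\{\frac{\nu(s)}{k}\ \middle|\ k\geq1,\ 0\neq s\in H^0(S,kL)\right\},
\qquad
\vol(\nu):=\lim_{N\to\infty}\frac{\dim \cO_{S,p}/\{\nu\geq N\}}{N^2/2}.
$$
A dimension count gives
\begin{equation}\label{eq-lower}
\hmu_L(\nu)\geq\sqrt{L^2/\vol(\nu)},
\end{equation}
and $\nu$ is called \emph{minimal} if equality holds. We write
$$
t(\nu):=\frac{1}{\nu(\fm_p)^2\vol(\nu)}
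$$
for the inverse of the normalized volume. For a divisorial or irrational valuation, this number depends only on the dual graph of the sequence of blow-ups defining $\nu$.

The simplest examples are the valuations that are monomial with weights $(1,t)$ in some local coordinates, where $t\geq1$. They have $t(\nu)=t$. It was conjectured in \cite{DHKRS} that on $\P^2$ they are minimal for very general coordinates when $t\geq 8+\frac1{36}$. A general valuation is more complicated, since it follows a singular branch with any number of Puiseux exponents. This leads to the following.

\begin{question}
For which dual graphs is a very general valuation with that dual graph minimal?
\end{question}

The \emph{valuative Nagata conjecture} predicts that on $\P^2$ the single condition $t(\nu)\geq9$ is sufficient. It was formulated by Galindo--Monserrat--Moyano-Fern\'andez \cite{GMM} and studied further with Moreno-\'Avila; see \cite[Conjecture C]{GMMM}. It is shown in \cite{GMM} that it follows from a conjecture of Greuel--Lossen--Shustin and that it implies Nagata's conjecture. That paper also gives infinitely many families of minimal valuations and an asymptotic result. The problem of finding conditions for minimality on an arbitrary polarized surface, combinatorial ones if possible, is posed in \cite{GMMM}.

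Nagata's conjecture was recently proved by OpenAI; see Tevelev's account \cite{Tev}. As explained there, the same calculation treats valuations of $\P^2$ that are monomial in very general coordinates, when the ratio of the weights exceeds $9$. On an arbitrary polarized surface, the case of many very general points is settled in \cite{OAI}; see also \cite{NOB}, and \cite{Rol} for applications of minimal valuations to Seshadri constants. In this paper we treat all dual graphs.

\begin{theoremalpha}\label{main1}
The valuative Nagata conjecture holds. That is, fix the dual graph of a divisorial or irrational plane valuation $\nu$ with $t(\nu)\geq9$. Then a very general valuation of $\P^2$ with this dual graph is minimal.
\end{theoremalpha}

We deduce Theorem \ref{main1} from a more precise result. It applies to any surface and any prescribed center, and it fixes the analytic type of the valuation, so that only the coordinates are general. To state it, put $\cO:=\C[[x,y]]$, with maximal ideal $\fm$. By a \emph{normalized valuation} we mean a valuation $\nu\colon\cO\setminus\{0\}\to\R_{\geq0}$, trivial on $\C^*$, such that $\nu(\fm)=1$ and the \emph{skewness}
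$$
\sup_{0\neq f\in\fm}\frac{\nu(f)}{\mult f}
$$
is finite. The skewness equals $t(\nu)$ (Lemma \ref{lem-volume}). By Izumi's inequality, every divisorial or irrational valuation gives a normalized valuation after completion and rescaling.

\begin{definition}
A \emph{frame} at $q\in S$ is an isomorphism of $\C$-algebras $\varphi\colon\widehat\cO_{S,q}\to\cO$. An \emph{$r$-frame based at $p$} is a tuple $\varphi=(\varphi_1,\dots,\varphi_r)$ of frames at distinct points $p_1=p,p_2,\dots,p_r$.
\end{definition}

For a section $s$ of $kL$, the series $\varphi_i(s)$ is well defined up to a unit.

\begin{theoremalpha}\label{main2}
Let $L$ be an ample line bundle on a smooth projective surface $S$, and $p\in S$ be any point. Let $d\geq1$ be an integer such that
\begin{equation}\tag{$\star$}\label{star}
\begin{gathered}
\text{$|dL|$ separates $1$-jets at $p$ and contains}\\
\text{an integral curve with an ordinary node at $p$.}
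\end{gathered}
\end{equation}
Let $\nu_1,\dots,\nu_r$ be normalized valuations, and put $T:=\sum_i t(\nu_i)$. Then, for a very general $r$-frame $\varphi$ based at $p$, we have
$$
\sum_{i=1}^r\nu_i(\varphi_i(s))\ \leq\ k\cdot\max\left\{dL^2,\ \sqrt{T L^2}\right\}
$$
for all $k\geq1$ and all nonzero $s\in H^0(S,kL)$. In particular, if $t(\nu)\geq d^2L^2$, then $\nu\circ\varphi$ is minimal for a very general frame $\varphi$ at $p$.
\end{theoremalpha}

If $L$ is very ample, then $d=3$ satisfies (\ref{star}) at every point (Example \ref{ex-d3}). Thus $t(\nu)\geq9L^2$ is a condition of the kind asked for in \cite{GMMM}. On $\P^2$, taking every $\nu_i$ to be the multiplicity gives back the inequality $\sum m_i\leq k\sqrt r$ for $r\geq9$.

The proof has two steps. First, we take leading exponents with respect to a transversal flag. This degenerates the valuation ideals of any $\nu$ into those of the monomial valuation with weights $(1,t(\nu))$, and no volume is lost. Specialization to monomial schemes is a classical tool in interpolation (see \cite{Ev}), and the relation between skewness and volume is due to Favre--Jonsson \cite{FJ}. Our observation is that together they remove all the Puiseux exponents from the problem.

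The second step treats monomial valuations. Here we follow the strategy of the recent work on Nagata's conjecture \cite{OAI, Tev, NOB}: sections are degenerated to Laurent polynomials supported in a triangle, and these are interpolated along a lattice direction. We give a complete proof in which the point $p$ stays fixed and an auxiliary nodal curve moves. This is why $p$ need not be general.

We do not prove the conjecture of \cite{DHKRS} in the remaining range $8+\frac1{36}\leq t<9$. The first step does show that it would imply the same statement for every dual graph (Remark \ref{rem-range}).

\medskip

As an application, we consider the least degree $s(B)$ of a plane curve having a singular point with the topological type of a given singular branch $B$. If $\mu$ is the Milnor number of $B$, then $s(B)\geq\sqrt\mu+1$ by B\'ezout's theorem. Greuel--Lossen--Shustin \cite{GLS} proved that $s(B)=O(\sqrt\mu)$, and Shustin \cite{Shu} improved the constants. Let $m=m_1\geq m_2\geq\dots\geq m_n$ be the multiplicities of $B$ at the centers of its minimal embedded resolution. Put $M_1:=\sum m_i$ and $M_2:=\sum m_i^2$, so that $\mu=M_2-M_1$.

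\begin{corollaryalpha}\label{main3}
If $M_2\geq9m^2$, then
$$
\sqrt{M_2-M_1}+1\ \leq\ s(B)\ \leq\ \sqrt{M_2}+\frac{M_1+1}{\sqrt{M_2}}-2.
$$
In particular, $s(B)/\sqrt\mu\to1$ along any sequence of such branches with $M_1/M_2\to0$.
\end{corollaryalpha}

For instance, the branch $y^a=x^b$ with $a,b$ coprime has $M_1=a+b-1$ and $M_2=ab$. Hence $s(B)=(1+O(1/a))\sqrt{ab}$, uniformly for $b\geq9a$.

\medskip

Section \ref{sec-val} contains the reduction to monomial valuations, and Section \ref{sec-node} treats the monomial case. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec-proofs}. In Section \ref{sec-app} we compute the Okounkov bodies of the resulting minimal valuations and prove Corollary \ref{main3}. All varieties are defined over $\C$ unless another field is specified.

\section{Valuations and their monomial degenerations}\label{sec-val}

In this section we compare an arbitrary normalized valuation with a monomial one. For $t\geq1$, let $\wt_t$ be the monomial valuation with $\wt_t(x)=1$ and $\wt_t(y)=t$. We use the same symbol for power series over any coefficient field. For a normalized valuation $\nu$, put $\fa_N(\nu):=\{f\in\cO\mid\nu(f)\geq N\}$. This ideal contains $\fm^M$ for every integer $M\geq N$.

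Write a nonzero $f\in\cO$ as $f=x^ig$ with $x\nmid g$, and put $j:=\ord_y g(0,y)$. We call $(i,j)$ the \emph{leading exponent} of $f$. It is the value of $f$ under the valuation attached to the flag $\{x=0\}\supset\{0\}$.

Up to scalars, at most one linear form has $\nu$-value greater than $1$. Thus $\nu(x)=1$ after a general linear change of coordinates.

\begin{lemma}\label{lem-leading}
Let $\nu$ be a normalized valuation of skewness $t$ with $\nu(x)=1$. If $f$ has leading exponent $(i,j)$, then $\nu(f)\leq i+tj$.
\end{lemma}

\begin{proof}
With $f=x^ig$ as above, we have $\nu(f)=i+\nu(g)\leq i+t\mult g\leq i+tj$.
\end{proof}

The next lemma says that this estimate is asymptotically sharp. It is known (see \cite[Chapter 3]{FJ}), and we include a short proof.

\begin{lemma}\label{lem-volume}
A normalized valuation $\nu$ of skewness $t$ has $\vol(\nu)=1/t$.
\end{lemma}

\begin{proof}
Let $\fa\subseteq\cO$ be an ideal of finite colength. Filtering $\cO/\fa$ by the powers of $x$, we see that $\dim\cO/\fa$ is the number of points of $\Z_{\geq0}^2$ that are not leading exponents of elements of $\fa$. By Lemma \ref{lem-leading}, we get $\dim\cO/\fa_N(\nu)\geq N^2/2t$.

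Conversely, take $0\neq f\in\fm$, and put $e:=\mult f$ and $t':=\nu(f)/e$. In general linear coordinates, $\nu(x)=1$ and $f$ has leading exponent $(0,e)$. For $0\leq j<e$, the element $x^iy^jf^l$ has leading exponent $(i,j+le)$ and value at least $i+t'le$. Hence every $(i,j)\in\Z^2_{\geq0}$ with $i+t'(j-e)\geq N$ is the leading exponent of an element of $\fa_N(\nu)$. This gives $\dim\cO/\fa_N(\nu)\leq N^2/2t'+O(N)$. Now let $t'$ tend to $t$.
\end{proof}

Fix $(S,L)$, $p$ and $r$. For $M\geq2$, the $r$-frames based at $p$, taken modulo $M$-th powers of the maximal ideals, form a variety $\mathcal P_M$. It is irreducible, being a torsor under the connected group $\operatorname{Aut}(\cO/\fm^M)^r$ over an open subset of $S^{r-1}$. A property holds for a \emph{very general} $r$-frame if it holds outside the preimages of countably many proper closed subsets of the varieties $\mathcal P_M$. Such frames exist, since $\C$ is uncountable and the maps $\mathcal P_{M+1}\to\mathcal P_M$ are surjective with irreducible fibers.

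Let $\nu_1,\dots,\nu_r$ be normalized valuations. For $k\geq1$, $N=(N_1,\dots,N_r)\in\Q_{\geq0}^r$ and an $r$-frame $\varphi$, consider the map
$$
\ev_{k,N,\varphi}\colon H^0(S,kL)\longrightarrow\bigoplus_{i=1}^r\cO/\fa_{N_i}(\nu_i),\qquad s\longmapsto(\varphi_i(s))_i,
$$
defined using local trivializations of $L$. For $M\geq\max N_i$, these maps are the fibers of a map of vector bundles on $\mathcal P_M$. Hence injectivity is a Zariski open condition on $\mathcal P_M$.

\begin{definition}
For a real number $w>0$, we say that $(\nu_1,\dots,\nu_r)$ is \emph{$w$-bounded} if, for all $k\geq1$ and all $N\in\Q^r_{\geq0}$ with $\sum N_i>kw$, there is an $r$-frame $\varphi$ based at $p$ such that $\ev_{k,N,\varphi}$ is injective.
\end{definition}

\begin{lemma}\label{lem-general}
The tuple $(\nu_1,\dots,\nu_r)$ is $w$-bounded if and only if a very general $r$-frame $\varphi$ based at $p$ satisfies $\sum_i\nu_i(\varphi_i(s))\leq kw$ for all $k\geq 1$ and all nonzero $s\in H^0(S,kL)$.
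\end{lemma}

\begin{proof}
An $r$-frame $\varphi$ satisfies all these inequalities exactly when $\ev_{k,N,\varphi}$ is injective for all $(k,N)$ with $\sum N_i>kw$. These are countably many open conditions, and $w$-boundedness says that none of them is empty.
\end{proof}

\begin{proposition}\label{prop-reduction}
Let $\nu_1,\dots,\nu_r$ be normalized valuations, and put $t_i:=t(\nu_i)$. If $(\wt_{t_1},\dots,\wt_{t_r})$ is $w$-bounded, then so is $(\nu_1,\dots,\nu_r)$.
\end{proposition}

\begin{proof}
A linear change of coordinates can be absorbed into a frame, so we may assume that $\nu_i(x)=1$ for all $i$. Fix $(k,N)$ with $\sum N_i>kw$ and an integer $M\geq\max N_i$. Identify $\cO/\fm^M$ with the space of polynomials of degree less than $M$. For $c\in\C^*$, let
$$
A_i(c):=\{f(cx,y)\mid f\in\fa_{N_i}(\nu_i)\}/\fm^M\ \subseteq\ \cO/\fm^M .
$$
As $c\to0$, this subspace converges in the Grassmannian to its initial subspace $A_i(0)$. The latter is spanned by the parts $x^lg_l(y)$ of lowest degree in $x$ of the nonzero polynomials $f\in\fa_{N_i}(\nu_i)$ of degree less than $M$. By Lemma \ref{lem-leading}, such a part satisfies
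$$
\wt_{t_i}(x^lg_l(y))=l+t_i\ord_yg_l\geq\nu_i(f)\geq N_i .
$$
Therefore $A_i(0)\subseteq\fa_{N_i}(\wt_{t_i})/\fm^M$.

By hypothesis, there is thus an $r$-frame $\varphi$ for which the induced map
$$
H^0(S,kL)\longrightarrow\bigoplus_i(\cO/\fm^M)/A_i(c)
$$
is injective when $c=0$. It remains injective for some $c\neq0$. Let $\psi_i$ be $\varphi_i$ followed by the substitution $x\mapsto x/c$. Then $\psi_i(s)\in\fa_{N_i}(\nu_i)$ if and only if $\varphi_i(s)$ lies in $A_i(c)$ modulo $\fm^M$. Hence $\ev_{k,N,\psi}$ is injective for the tuple $(\nu_1,\dots,\nu_r)$.
\end{proof}

\section{Interpolation near a moving node}\label{sec-node}

The goal of this section is the following case of Theorem \ref{main2}.

\begin{proposition}\label{prop-monomial}
Assume \emph{(\ref{star})}. Let $t_1,\dots,t_r\geq1$ be real numbers, and $w$ be a rational number with $w\geq dL^2$ and $w^2\geq L^2\sum t_i$. Then $(\wt_{t_1},\dots,\wt_{t_r})$ is $w$-bounded.
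\end{proposition}

We will reduce it to an elementary statement on Laurent polynomials (cf.\ \cite{OAI,Tev}).

\begin{lemma}\label{lem-triangle}
Let $\Delta\subset\R^2$ be a triangle of area $A>0$ whose projection to the first axis has length $w$. Suppose that $\sum t_i\leq w^2/2A$, and let $c_1,\dots,c_r\in\C^*$ be distinct. Then every nonzero $H\in\C[X^{\pm1},Z^{\pm1}]$ with exponents in $k\Delta$ satisfies
$$
\sum_{i=1}^r\wt_{t_i}\big(H(c_i+x,1+y)\big)\leq kw.
$$
\end{lemma}

\begin{proof}
Write $H=\sum_mX^mh_m(Z)$, and let $e$ be the least order of vanishing at $Z=1$ of the nonzero $h_m$. The coefficient of $y^e$ in $H(X,1+y)$ is a nonzero Laurent polynomial $h(X)$. If $X^m$ occurs in $h$, then $h_m$ has a zero of order $e$ at $1$, so the vertical slice of $k\Delta$ over $m$ has length at least $e$.

The longest vertical slice of $k\Delta$ has length $2kA/w$. By similarity of triangles, the slices of length at least $e$ lie over an interval of length $kw-ew^2/2A$. This number therefore bounds the number of zeros of $h$ in $\C^*$, counted with multiplicity. We obtain
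$$
\sum_i\wt_{t_i}\big(H(c_i+x,1+y)\big)\leq\sum_i\big(t_ie+\ord_{c_i}h\big)\leq e\sum_it_i+kw-\frac{ew^2}{2A}\leq kw.\qedhere
$$
\end{proof}

We fix the following notation for the rest of the section. Let $C=\{\sigma_0=0\}\in|dL|$ be a curve as in (\ref{star}). Choose a trivialization of $L$ near $p$ and formal coordinates $u_0,v_0$ at $p$ such that $\sigma_0=u_0v_0$. A section of $dL$ with $1$-jet $u_0$ does not vanish on $C$, and it meets $C$ at $p$ with multiplicity at least $3$. Hence $d^2L^2\geq3$.

Let $w$ be as in Proposition \ref{prop-monomial}. Define an integer $n$ and rational numbers $a,b$ by
\begin{equation}\label{eq-ab}
w=b+\frac nd,\qquad 0<b\leq\frac1d,\qquad a+b=dL^2 .
\end{equation}
Then $0<a\leq n/d$. Choose positive integers $\alpha,\beta$ with $a\alpha=b\beta$. We work over
$$
\kappa:=\C((\eps)),\qquad R:=\kappa[[\pi]],\qquad K:=\kappa((\pi)).
$$

First we move the node of $C$, so that $p$ has a prescribed position relative to its two branches.

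\begin{lemma}\label{lem-move}
There are $\sigma\in H^0(S,dL)\otimes R$ and $u,v\in R[[u_0,v_0]]$, reducing to $\sigma_0,u_0,v_0$ modulo $\pi$, such that
$$
\sigma=uv,\qquad u(p)=\pi^\alpha,\qquad v(p)=(1+\eps)\pi^\beta .
$$
In particular, $R[[u_0,v_0]]=R[[u,v]]$.
\end{lemma}

\begin{proof}
Let $\Lambda:=\C[[\xi,\eta]]$, with maximal ideal $\mathfrak n$. Choose $\tau_0,\tau_1,\tau_2\in H^0(S,dL)$ whose $1$-jets at $p$ are $1,u_0,v_0$. We ask that $\sigma:=\sigma_0+\sum\lambda_j\tau_j$ and its two partial derivatives vanish at $(u_0,v_0)=(\xi,\eta)$. This is a linear system for the $\lambda_j$ over $\Lambda$. Modulo $\mathfrak n$, its matrix is the identity and its right hand side is zero. So it has a solution with all $\lambda_j\in\mathfrak n$.

Put $u':=u_0-\xi$ and $v':=v_0-\eta$. We can then write $\sigma=f_0u'^2+f_1u'v'+f_2v'^2$, where $f_j\in\Lambda[[u',v']]$ and $(f_0,f_1,f_2)\equiv(0,1,0)$ modulo $\mathfrak n$. By Hensel's lemma, there is $\theta\equiv0$ modulo $\mathfrak n$ with $\theta(f_1-f_0\theta)=f_2$. Hence $\sigma=uv$ for
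$$
u:=u'+\theta v',\qquad v:=f_0u'+(f_1-f_0\theta)v'.
$$
Setting $u_0=v_0=0$ gives $u(p)\equiv-\xi$ and $v(p)\equiv-\eta$ modulo $\mathfrak n^2$. Thus $\Lambda=\C[[u(p),v(p)]]$, and there is a local homomorphism $\Lambda\to R$ sending $u(p),v(p)$ to $\pi^\alpha,(1+\eps)\pi^\beta$. Base change along it proves the lemma.
\end{proof}

Let $s\in H^0(S,kL)\otimes K$ be nonzero, and expand it as $s=\sum s_{ij}u^iv^j$. The $\pi$-adic orders of the coefficients $s_{ij}\in K$ are bounded below. Hence
$$
\rho:=\min_{i,j}\big(\ord_\pi s_{ij}+\alpha i+\beta j\big)
$$
is attained by finitely many pairs $(i,j)$. We define the \emph{initial form} of $s$ to be the nonzero polynomial
$$
F_s(U,V):=\pi^{-\rho}s(\pi^\alpha U,\pi^\beta V)\bmod\pi\ \in\ \kappa[U,V].
$$

\begin{lemma}\label{lem-support}
Let $\Delta_0:=\conv\{(-b,0),(a,0),(0,1/d)\}$. If $U^iV^j$ occurs in $F_s$, then
$$
\big(i-j,\ \min\{i,j\}\big)\in k\Delta_0.
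$$
\end{lemma}

\begin{proof}
For each $l\geq0$, choose a complement $W_l$ of $\sigma_0\cdot H^0(S,(l-d)L)$ in $H^0(S,lL)$. Then $H^0(S,kL)=\bigoplus_{0\leq e\leq k/d}\sigma_0^eW_{k-ed}$. By Nakayama's lemma, the same decomposition holds over $R$ with $\sigma$ in place of $\sigma_0$. So we can write
$$
s=\sum_e\pi^{\gamma_e}(uv)^es_e,
$$
where $s_e\in W_{k-ed}\otimes R$ has nonzero reduction $\bar s_e$ modulo $\pi$. We put $\gamma_e=\infty$ for the terms that are absent.

Suppose that $U^iV^j$ occurs in $F_s$. Among the indices at most $\min\{i,j\}$, let $e$ be the smallest one at which $\gamma_e$ is minimal. Only these indices contribute to $s_{ij}$, so $\gamma_e$ is finite and
\begin{equation}\label{eq-rho1}
\rho\geq\gamma_e+\alpha i+\beta j .
\end{equation}

The section $\bar s_e$ does not vanish identically on the integral curve $C_\kappa$. Let $a'$ and $b'$ be its orders on the branches $\{v_0=0\}$ and $\{u_0=0\}$ at $p$. Then
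$$
a'+b'\leq(k-ed)L\cdot C=(k-ed)(a+b),
$$
so $a'\leq(k-ed)a$ or $b'\leq(k-ed)b$. The coefficients of $u^{a'}$ and $v^{b'}$ in $s_e$ are units of $R$. Moreover, $\gamma_{e'}>\gamma_e$ for $e'<e$, while the terms with $e'>e$ are divisible by $(uv)^{e+1}$. It follows that the coefficients of $u^{e+a'}v^e$ and $u^ev^{e+b'}$ in $s$ have order exactly $\gamma_e$. Therefore
\begin{equation}\label{eq-rho2}
\rho\leq\gamma_e+e(\alpha+\beta)+\min\{\alpha a',\beta b'\}\leq\gamma_e+e(\alpha+\beta)+(k-ed)a\alpha .
\end{equation}
Comparing (\ref{eq-rho1}) and (\ref{eq-rho2}) and dividing by $a\alpha=b\beta$, we find
$$
\frac{i-e}{a}+\frac{j-e}{b}+ed\leq k .
$$

Put $l:=\min\{i,j\}\geq e$. Since $1/a+1/b\geq d$ by (\ref{eq-ab}), the left hand side does not increase if we replace $e$ by $l$. Thus $(i-j)/a+dl\leq k$ if $i\geq j$, and $(j-i)/b+dl\leq k$ if $i\leq j$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-monomial}]
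An open subset of $\mathcal P_M$ that has a $K$-point is nonempty. So it suffices to construct an $r$-frame $\varphi$ over $K$, based at $p$, such that
\begin{equation}\label{eq-goal}
\sum_i\wt_{t_i}(\varphi_i(s))\leq kw
\end{equation}
for all $k\geq1$ and all nonzero $s\in H^0(S,kL)\otimes K$.

\smallskip

\noindent\emph{Step 1: the frames.} Choose distinct $c_1=1,c_2,\dots,c_r\in\C^*$, and put
$$
U_i:=c_i+x,\qquad Y_i:=(1+y)U_i^n,\qquad V_i:=\frac{1+\eps Y_i}{U_i}.
$$
These lie in $\C[[\eps]][[x,y]]$. The substitution $u\mapsto\pi^\alpha U_i$, $v\mapsto\pi^\beta V_i$ defines a homomorphism $R[[u,v]]\to R[[x,y]]$, and hence a morphism $\operatorname{Spec}K[[x,y]]\to S$. Let $p_i\in S(K)$ be its value at $x=y=0$.

The Jacobian of $(U_i,V_i)$ at $x=y=0$ is $\eps c_i^{n-1}\neq0$, so we obtain a frame $\varphi_i$ over $K$ at $p_i$. The points $p_i$ are distinct because their $u$-coordinates are distinct. Also $p_1$ has coordinates $(\pi^\alpha,(1+\eps)\pi^\beta)$, so $p_1=p$ by Lemma \ref{lem-move}.

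\smallskip

\noindent\emph{Step 2: reduction modulo $\pi$.} Let $s$ be nonzero, with initial form $F=F_s$. The series $\pi^{-\rho}\varphi_i(s)$ lies in $R[[x,y]]$ and reduces to $F(U_i,V_i)$. Reduction of coefficients can only delete monomials, so
\begin{equation}\label{eq-red1}
\wt_{t_i}(\varphi_i(s))\leq\wt_{t_i}\big(F(U_i,V_i)\big).
\end{equation}

\smallskip

\noindent\emph{Step 3: reduction modulo $\eps$.} Group the monomials of $F$ according to the difference $m$ of their two exponents:
$$
F=\sum_mU^m(UV)^{\max\{-m,0\}}g_m(UV).
$$
Here each $g_m$ is a polynomial over $\kappa$, and Lemma \ref{lem-support} gives $(m,\deg g_m)\in k\Delta_0$ whenever $g_m\neq0$. After multiplying $F$ by a power of $\eps$, we may assume that all the polynomials $g_m(1+\eps Y)$ lie in $\C[[\eps]][Y]$, and that their reductions $\bar g_m(Y)$ modulo $\eps$ are not all zero. Since $\deg\bar g_m\leq\deg g_m$, the nonzero Laurent polynomial
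$$
G(U,Y):=\sum_mU^m\bar g_m(Y)
$$
has its exponents in $k\Delta_0$. Put $H(X,Z):=G(X,X^nZ)$. As $U_iV_i=1+\eps Y_i$, the series $F(U_i,V_i)$ has coefficients in $\C[[\eps]]$ and reduces to $G(U_i,Y_i)=H(c_i+x,1+y)$. Hence
\begin{equation}\label{eq-red2}
\wt_{t_i}\big(F(U_i,V_i)\big)\leq\wt_{t_i}\big(H(c_i+x,1+y)\big).
\end{equation}

\smallskip

\noindent\emph{Step 4: conclusion.} The exponents of $H$ lie in $k\Delta$, where
$$
\Delta:=\conv\{(-b,0),\ (a,0),\ (n/d,1/d)\}.
$$
By (\ref{eq-ab}), the area of $\Delta$ is $(a+b)/2d=L^2/2$. Since $a\leq n/d$, its projection to the first axis has length $b+n/d=w$. We assumed $\sum t_i\leq w^2/L^2$, so Lemma \ref{lem-triangle} applies. Together with (\ref{eq-red1}) and (\ref{eq-red2}), it gives (\ref{eq-goal}).
\end{proof}

\section{Proofs of main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $w_0:=\max\{dL^2,\sqrt{TL^2}\}$. By Propositions \ref{prop-monomial} and \ref{prop-reduction}, the tuple $(\nu_1,\dots,\nu_r)$ is $w$-bounded for every rational $w\geq w_0$. If $\sum N_i>kw_0$, then $\sum N_i>kw$ for some such $w$. Hence the tuple is $w_0$-bounded, and Lemma \ref{lem-general} gives the stated inequality.

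Now let $r=1$ and $t(\nu)\geq d^2L^2$. By Lemma \ref{lem-volume}, we have $w_0=\sqrt{L^2/\vol(\nu)}$. So the inequality just proved is the reverse of (\ref{eq-lower}), and $\nu\circ\varphi$ is minimal.
\end{proof}

\begin{example}\label{ex-d3}
Suppose that $L$ is very ample, and let $E$ be the exceptional curve of the blow-up of any point $p$. Then $L-E$ is globally generated and $2L-E$ is very ample, so $3L-2E$ is very ample. By Bertini's theorem, a general member of $|3L-2E|$ is smooth, irreducible and meets $E$ transversally in two points. Its image in $S$ is an integral curve with an ordinary node at $p$. Thus (\ref{star}) holds with $d=3$. For $(\P^2,\cO(1))$, the threshold $d^2L^2$ is $9$.

A smaller $d$ is often available. If $S\subset\P^3$ has degree $\delta$ and the tangent plane section at $p$ is integral with a node at $p$, then $d=1$ works, and the threshold is $\delta$.
\end{example}

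In view of Example \ref{ex-d3}, the following theorem contains Theorem \ref{main1}.

\begin{theorem}\label{thm-graph}
Assume \emph{(\ref{star})}, and fix the dual graph of a divisorial or irrational valuation $\nu$ with $t(\nu)\geq d^2L^2$. Then a very general valuation centered at $p$ with this dual graph is minimal with respect to $L$.
\end{theorem}

\begin{proof}
We recall how these valuations are parametrized. There is a finite sequence of point blow-ups over $p$, with proximity relations prescribed by the graph, after which the valuation is monomial along one or two exceptional curves. The weights are also prescribed by the graph, once we normalize by $\nu(\fm_p)=1$. In this sequence, a satellite center is determined by the preceding centers, and a free center varies in an open subset of the last exceptional curve. So the valuations form a family $(\nu_z)_{z\in\mathcal Z}$ over an irreducible variety $\mathcal Z$, which carries a universal sequence of blow-ups. All of them have the same volume.

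Put $w:=\sqrt{t(\nu)L^2}$. The condition $\nu_z(s)\geq N$ is closed on $\mathcal Z\times|kL|$, because it asks for the vanishing of prescribed Taylor coefficients along the relative exceptional divisors. Hence
$$
\mathcal Z_{k,N}:=\{z\in\mathcal Z\mid\nu_z(s)\geq N\text{ for some nonzero }s\in H^0(S,kL)\}
$$
is closed. The non-minimal valuations form the union of the $\mathcal Z_{k,N}$ over all $k\geq1$ and all rational $N>kw$.

A formal change of coordinates does not change the dual graph. So Theorem \ref{main2} provides a minimal member of the family, and each of these countably many closed subsets is proper.
\end{proof}

\begin{remark}\label{rem-range}
Proposition \ref{prop-reduction} needs no lower bound on $t$. If $\wt_t$ is minimal in a very general frame at $p$, then the same is true of every normalized valuation $\nu$ with $t(\nu)=t$. By the proof of Theorem \ref{thm-graph}, the conjecture of \cite{DHKRS} for $t\geq8+\frac1{36}$ is therefore equivalent to its extension to all dual graphs.
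\end{remark}

\section{Applications to Okounkov bodies and plane curve singularities}\label{sec-app}

We first recall some standard facts on divisorial valuations. Let $f\colon Y\to S$ be the sequence of blow-ups at $q_1=p,q_2,\dots,q_n$ that defines a divisorial valuation $\ord_E$, where $E$ is the last exceptional curve. Let $B$ be a branch at $p$ whose strict transform meets $E$ transversally at a point on no other exceptional curve. Let $m=m_1,\dots,m_n$ be the multiplicities of $B$ at the $q_i$, and define $M_1,M_2$ as in the introduction. The exceptional part $D$ of $f^*B$ satisfies
\begin{equation}\label{eq-D}
D\cdot E=-1,\qquad D\cdot E'=0\ \text{ for every exceptional curve }E'\neq E .
\end{equation}
The coefficients of $E$ in $D$ and in $K_{Y/S}$ are $M_2$ and $M_1$, respectively. By (\ref{eq-D}) and the negativity lemma,
\begin{equation}\label{eq-ideal}
f_*\cO_Y(-jD)=\{\ord_E\geq jM_2\}\qquad\text{for all integers }j\geq1 .
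\end{equation}
Since $D^2=-M_2$, it follows that $\vol(\ord_E)=1/M_2$ and $t(\ord_E)=M_2/m^2$.

Minimality can be restated in terms of nef divisors and Okounkov bodies; see \cite{GMMM}. Theorem \ref{thm-graph} thus has the following consequence.

\begin{corollary}\label{cor-okounkov}
Assume \emph{(\ref{star})} and $M_2\geq d^2L^2m^2$. Suppose that $\ord_E$ is very general for its dual graph, and put $\tau:=\sqrt{M_2L^2}$. Then $P:=f^*L-(\tau/M_2)D$ is nef and $P^2=0$. If $q\in E$ lies on no other exceptional curve, then the Okounkov body of $f^*L$ with respect to $Y\supset E\supset\{q\}$ is the triangle with vertices $(0,0)$, $(\tau,0)$ and $(\tau,\tau/M_2)$.
\end{corollary}

\begin{proof}
We have $P^2=0$ and $P\cdot f^*L>0$, so $P$ is pseudoeffective. It is not big, because $\hmu_L(\ord_E)=\tau$ by Theorem \ref{thm-graph}. Hence the positive part of its Zariski decomposition has square zero. The negative part then also has square zero, so it vanishes and $P$ is nef.

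For $0\leq\lambda\leq\tau$, it follows from (\ref{eq-D}) that
$$
f^*L-\lambda E=\Big(f^*L-\frac{\lambda}{M_2}D\Big)+\lambda\Big(\frac{D}{M_2}-E\Big)
$$
is a Zariski decomposition. Its positive part has degree $\lambda/M_2$ on $E$, and its negative part misses $q$. By \cite[Theorem 6.4]{LM}, the slice of the Okounkov body over $\lambda$ is $[0,\lambda/M_2]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
The lower bound is the inequality $\mu\leq(s(B)-1)^2$. For the upper bound, apply the notation above to the minimal embedded resolution of $B$, with $S=\P^2$ and $L=\cO(1)$. By Corollary \ref{cor-okounkov}, we may replace $B$ by a branch of the same topological type for which $\sqrt{M_2}\,f^*L-D$ is nef. Put
$$
c:=\frac{M_2+M_1+1}{M_2},\qquad \delta:=\lfloor c\sqrt{M_2}\rfloor-2 .
$$
Then $\delta+3>c\sqrt{M_2}$, so $(\delta+3)f^*L-cD$ is nef and big. The Kawamata--Viehweg vanishing theorem gives $H^1(Y,\delta f^*L+K_{Y/\P^2}-\lfloor cD\rfloor)=0$. Hence $H^1(\P^2,\mathcal J(\delta))=0$ for the ideal sheaf
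$$
\mathcal J:=f_*\cO_Y(K_{Y/\P^2}-\lfloor cD\rfloor).
$$
This ideal is cosupported at $p$, and its elements satisfy $\ord_E\geq cM_2-M_1=M_2+1$.

Let $g$ be a local equation of $B$. The restriction map $H^0(\P^2,\cO(\delta))\to\cO_{\P^2,p}/\mathcal J_p$ is surjective, so there is a polynomial $h$ of degree at most $\delta$ with $\ord_E(h-g)>M_2$. By (\ref{eq-ideal}), both $g$ and $h$ define sections of $\cO_Y(-D)$ near $f^{-1}(p)$, and these sections agree on $E$.

Let $Z$ be the zero divisor of the section defined by $h$. It does not contain $E$, and it meets $E$ transversally at a single point, which lies on no other exceptional curve. By (\ref{eq-D}), every other exceptional curve is either contained in $Z$ or disjoint from it. Since $f^{-1}(p)$ is connected, all of them are disjoint from $Z$. Thus $Z$ is the strict transform of $\{h=0\}$, and the germ of $\{h=0\}$ at $p$ is a branch with the same multiplicity sequence as $B$. It therefore has the same topological type, and $s(B)\leq\delta$.
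\end{proof}

\begin{thebibliography}{DHKRS}

\bibitem[BKMS]{BKMS} S. Boucksom, A. K\"uronya, C. Maclean, and T. Szemberg, \emph{Vanishing sequences and Okounkov bodies}, Math. Ann. \textbf{361} (2015), 811--834.

\bibitem[DHKRS]{DHKRS} M. Dumnicki, B. Harbourne, A. K\"uronya, J. Ro\'e, and T. Szemberg, \emph{Very general monomial valuations of $\P^2$ and a Nagata type conjecture}, Comm. Anal. Geom. \textbf{25} (2017), 125--161. arXiv:1312.5549.

\bibitem[Ev]{Ev} L. \'Evain, \emph{Computing limit linear series with infinitesimal methods}, Ann. Inst. Fourier \textbf{57} (2007), 1947--1974.

\bibitem[FJ]{FJ} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. \textbf{1853}, Springer, 2004.

\bibitem[GMM]{GMM} C. Galindo, F. Monserrat, and J. J. Moyano-Fern\'andez, \emph{Minimal plane valuations}, J. Algebraic Geom. \textbf{27} (2018), 751--783. arXiv:1609.05236.

\bibitem[GMMM]{GMMM} C. Galindo, F. Monserrat, C.-J. Moreno-\'Avila, and J. J. Moyano-Fern\'andez, \emph{On the valuative Nagata conjecture}, arXiv:2208.11041.

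\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen, and E. Shustin, \emph{Plane curves of minimal degree with prescribed singularities}, Invent. Math. \textbf{133} (1998), 539--580.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Nag]{Nag} M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem[NOB]{NOB} \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[OAI]{OAI} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[Rol]{Rol} S. Rollenske, \emph{Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem[Shu]{Shu} E. Shustin, \emph{Analytic order of singular and critical points}, Trans. Amer. Math. Soc. \textbf{356} (2004), 953--985.

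\bibitem[Tev]{Tev} J. Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\end{thebibliography}

\end{document}
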